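\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sG}{\mathsf G}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The generalized KdV hierarchy at low regularity]{Local well-posedness for the generalized KdV hierarchy at low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35A01, 35A02; Secondary 35Q55, 37K10}
\keywords{KdV hierarchy, unconditional well-posedness, normal form}

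\begin{abstract}
We consider, on the line, the class of equations of order $2l+1$ generalizing the KdV hierarchy which Kenig and Pilod studied in $H^s$ for $s>4l-\frac92$. Every equation of the class is shown to be unconditionally locally well-posed for $s\ge l-1$, and this range is optimal. Under a sign condition, which holds near the KdV hierarchy, the flow extends continuously to $H^s$ for $s\ge\frac{2l-5}4-\frac1{2000}$. This is below the exponent at which the cubic interactions cease to be perturbative.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\[
\partial_tu+\partial_x^3u=u\partial_xu
\]
commutes with a sequence of flows, one of each odd order, which form the KdV hierarchy of Lax \cite{La}. Keeping the homogeneity of these flows and leaving their coefficients free, one obtains the class
\begin{equation}\label{class}
\partial_tu+c\,\partial_x^{2l+1}u+\sum_{k=2}^{l+1}N_{lk}(u)=0 .
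\end{equation}
Here $u$ is real, $c\in\R\setminus\{0\}$, and $N_{lk}(u)$ is a real linear combination of monomials $\partial_x^{n_1}u\cdots\partial_x^{n_k}u$ with $n_1+\dots+n_k=2l+3-2k$. We always assume $l\ge2$. Most of these equations are neither integrable nor Hamiltonian. All are invariant under $u\mapsto\lambda^2u(\lambda^{2l+1}t,\lambda x)$.

Kenig, Ponce and Vega \cite{KPV94} solved the initial value problem for \eqref{class} in weighted Sobolev spaces, and Gr\"unrock \cite{Gr} treated equations in divergence form in Fourier--Lebesgue spaces (see also \cite{Ca} for $l=2$). In $H^s(\R)$ the term $u\partial_x^{2l-1}u$ prevents the flow map from being $C^2$, whatever the value of $s$ \cite{Pi}. For $l=2$, well-posedness was obtained for $s\ge4$ by Ponce \cite{Po}, for $s>\frac52$ by Kwon \cite{Kw}, and for $s\ge2$ by Kenig and Pilod \cite{KP1} and by Guo, Kwak and Kwon \cite{GKK}. For general $l$, the theorem of Kenig and Pilod \cite{KP2} gives well-posedness, with uniqueness in $C([0,T]:H^s)$, for
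\[
s>4l-\tfrac92 .
\]
The hierarchy itself is well-posed in $H^{-1}(\R)$, by work of Bringmann, Killip and Visan \cite{BKV} for $l=2$ and of Klaus, Koch and Liu \cite{KKL} for all $l$. Those proofs use integrability and do not allow the coefficients to be perturbed.

\medskip
In this article we determine the optimal range for the theorem of \cite{KP2} on the line. We then go further down, at the price of a weaker notion of uniqueness.

Let $p=2l+1$ and $D=-i\partial_x$. After a dilation of time and possibly a reflection in $x$, equation \eqref{class} reads
\begin{equation}\label{eq}
\cL u:=(\partial_t-iD^p)u=F(u)=\sum_{k=2}^{l+1}F_k(u,\dots,u).
\end{equation}
The operator $F_k$ has symbol $im_k$, where $m_k(\xi_1,\dots,\xi_k)$ is a real symmetric homogeneous polynomial of degree $p+2-2k$. Since $m_2$ is odd and symmetric, $m_2=(\xi_1+\xi_2)\gamma$ for a polynomial $\gamma$. Thus $F_2=\partial_xG$, where $G$ has symbol $\gamma$.

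We call $u\in L^\infty([0,T]:H^s(\R))$ a \emph{weak solution} if
\begin{equation}\label{weak}
[u]:=\sum_k\sup_t\int_{\R^k}\jb{\xi_1+\dots+\xi_k}^{-p}|m_k|\prod_{j=1}^k|\widehat u(t,\xi_j)|\,d\xi<\infty ,
\end{equation}
so that $F(u)$ is defined by absolutely convergent integrals, and if \eqref{eq} holds in the sense of distributions. For $s\ge l-1$, condition \eqref{weak} is automatic (see \eqref{Fbound}) and this is the usual notion.

\begin{theorem}\label{thm1}
Let $l\ge2$ and let the coefficients in \eqref{class} be arbitrary.

(a) Let $s\ge l-1$ and $R>0$. There is $T=T(R)>0$ such that each $u_0\in H^s(\R)$ with $\|u_0\|_{H^{l-1}}<R$ generates a solution $u\in C([0,T]:H^s(\R))$. It is the only weak solution in $L^\infty([0,T]:H^{l-1}(\R))$ with $u(0)=u_0$. The map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T]:H^s)$.

(b) If $\gamma(1,-1)\ne0$, there is a nonzero weak solution with $u(0)=0$ which belongs to $C([0,1]:H^s(\R))$ for every $s<l-1$.
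\end{theorem}

Below $l-1$ one can still ask whether the flow of smooth solutions extends continuously. Set
\begin{equation}\label{kappa}
s_*=\frac{2l-5}4,\qquad
\kappa=3m_3(1,1,-1)-\frac{2m_2(1,1)m_2(2,-1)}{2^p-2}+\frac4p\,m_2(1,0)\gamma(1,-1).
\end{equation}
Gr\"unrock \cite{Gr} singled out $s_*$ as the exponent suggested by the Miura map. It marks the end of the perturbative range. Indeed, a narrow wave packet of frequency $N$ and unit $H^s$ norm is governed by a cubic Schr\"odinger equation, defocusing if $\kappa>0$, with datum of size $N^{s_*-s}$ in $L^2$. For $s<s_*$, iterating the local theory bounds its sensitivity only by $\exp(CN^{4(s_*-s)})$. Our second result crosses this threshold.

\begin{theorem}\label{thm2}
Let $l\ge2$, assume that $\kappa\ge0$, and let $s\ge\underline s:=\frac{2l-5}4-\frac1{2000}$. For each $R>0$ there is $T=T(R)>0$ such that every Schwartz datum with $\|u_0\|_{H^{\underline s}}<R$ generates a solution in $C([0,T]:H^\infty(\R))$. The map $u_0\mapsto u$ has a unique continuous extension
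\[
\{u_0\in H^s(\R):\|u_0\|_{H^{\underline s}}<R\}\longrightarrow C([0,T]:H^s(\R)).
\]
\end{theorem}

When $\kappa<0$ we put $\underline s=s_*$. The proof then gives the same conclusion, and this supplies the existence part of Theorem \ref{thm1} in that case.

\begin{remark}
The conditions $\kappa>0$ and $\gamma(1,-1)\ne0$ are open. They hold for the model equation $\partial_tu+\partial_x^pu=u\partial_x^{p-2}u$ of \cite{KP2}, for which $m_2=\frac12(\xi_1^{p-2}+\xi_2^{p-2})$ up to sign, and $\kappa=\frac{p-2}p-\frac{2^{p-2}-1}{2^p-2}$.

They also hold for the KdV hierarchy. Since its flows commute, the quotients of $m_2$ and of the symmetrization of \eqref{cubicsymbol} by $(\sum\xi_j)^p-\sum\xi_j^p$ do not depend on $l\ge1$. Comparison with $l=1$ gives $\gamma(1,-1)\neq0$ and $\kappa=\frac{p-1}p\,m_2(1,0)^2>0$.

For $\partial_tu=\partial_x^5u+c_1u\partial_x^3u+c_2\partial_xu\partial_x^2u+c_3u^2\partial_xu$ one finds $\kappa=c_3+\frac1{30}(11c_1^2-11c_1c_2+2c_2^2)$.
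\end{remark}

\begin{remark}
The number $\frac1{2000}$ has not been optimized, and we do not know the sharp exponent in Theorem \ref{thm2}. We prove nothing on the torus. The theorem of \cite{KP2} is stated there too, but Tsugawa \cite{Ts} showed that it cannot hold for the whole class: existence fails for the periodic equation $\partial_tu+\partial_x^{11}u=\partial_x((\partial_xu)^4)$.
\end{remark}

We now describe the proof. The quadratic terms are removed by a normal form \cite{Sh} and, for the interaction with the lowest frequencies, by a gauge transform. Related transforms were used for equations of Benjamin--Ono type in \cite{Ta,HIKK,IT}. Most of the remaining terms are handled by local smoothing and maximal function estimates, as in \cite{KPV93}. We then cut the frequency axis into short intervals, at places where the solution carries little mass. Up to smoother errors, the equation splits into one cubic Schr\"odinger equation for each interval. For a single wave packet, such an approximation was used in \cite{CCT} to prove ill-posedness. Here it yields well-posedness, because the linearized defocusing Schr\"odinger flow grows only polynomially. We derive that fact from Kaup's expansion in squared eigenfunctions \cite{Ka} and a harmonic measure estimate.

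To obtain uniqueness, we show that every solution bounded in $H^{l-1}$ satisfies our space-time estimates, starting from short time intervals as in \cite{KT}. Theorem \ref{thm1}(b) adapts a construction of Christ \cite{Ch}. Notions of solution close to \eqref{weak} appear in \cite{GMPR,Ra}.

Section \ref{prelim} contains the linear estimates and the bounds for the Schr\"odinger equation. Section \ref{nonlin} carries out the reduction just described, and the two theorems are proved in Section \ref{proofs}.

\medskip
\noindent\textbf{Notation.} Let $\chi$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $0\le\chi\le1$. The letters $K,M,N$ denote dyadic numbers $\ge1$. We set $P_{\le N}=\chi(D/N)$, $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $u_N=P_Nu$. Time norms are taken on $I=[0,T]$ with $T\le1$, except in Proposition \ref{NLS}. Implicit constants may depend on the equation and on Sobolev indices, but not on $T$. We write $F_{\ge3}=F-F_2$ and
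\[
\delta=\tfrac1{2000},\qquad s_0=s_*-\tfrac1{48}.
\]
Note that $s_*=\frac{p-6}4\ge-\frac14$. The number $\epsilon>0$ is small, depending only on the equation.

\section{Preliminary estimates}\label{prelim}

\subsection{Linear and bilinear estimates}
Fix $b>\frac12$, close to $\frac12$ depending on $l$, and let
\[
\|f\|_{Y^\sigma}=\|\jb\xi^\sigma\jb{\tau-\xi^p}^{b-1}\mathcal F_{t,x}(1_If)\|_{L^2},\qquad
\|g\|_{X^\sigma}^2=\|g(0)\|_{H^\sigma}^2+\|\cL g\|_{Y^\sigma}^2 .
\]
Disjoint spatial frequencies are orthogonal for both norms. The space $X^\sigma$ is the restriction to $I$ of Bourgain's space $X^{\sigma,b}$ \cite{Bo}. Hence $g=\int e^{it\lambda}e^{itD^p}g_\lambda\,d\lambda$ with $\int\|g_\lambda\|_{H^\sigma}d\lambda\lesssim\|g\|_{X^\sigma}$, and estimates for free waves transfer to $X^\sigma$. We also set
\[
\|f\|_{S_N}=\|f\|_{L^\infty_tL^2_x}+N^l\|f\|_{L^\infty_xL^2_t}+N^{-\frac p4}\|f\|_{L^2_xL^\infty_t}+N^{-\frac14}\|f\|_{L^4_xL^\infty_t}
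\]
and $\|f\|_{S^\sigma}=\sup_NN^\sigma\|f_N\|_{S_N}$.

Let $\cA^m$ be the class of amplitudes $a(t,x,\xi)$ with $|\partial_x^j\partial_\xi^ka|\lesssim_{j,k}\jb\xi^{m-k}$. Fix a real datum $u_0$ with $\|P_1u_0\|_{L^2}\lesssim\epsilon$. Put $\beta=m_2(1,0)/p$ and
\[
\nu(\xi)=2\beta\,\frac{1-\chi(\xi/4)}\xi,\qquad
\Psi_0(x,\xi)=\nu(\xi)\,\partial_x^{-1}\big(1-\chi(\jb\xi^{4l}D)\big)P_1u_0(x).
\]
The function $\Psi_0$ is real and odd in $\xi$. By the Cauchy--Schwarz inequality on the Fourier side,
\begin{equation}\label{Psi}
|\partial_\xi^k\Psi_0|\lesssim\epsilon\jb\xi^{2l-1-k},\qquad \partial_x\Psi_0-\nu P_1u_0\in\epsilon\cA^{-p}.
\end{equation}
With $\Phi_0=x\xi-\Psi_0$, define
\[
\cT_a\phi(t,x)=\frac1{2\pi}\int e^{i\Phi_0(x,\xi)}a(t,x,\xi)\widehat\phi(t,\xi)\,d\xi,\qquad \cT=\cT_1 .
\]
We write $\cT_a^*$ for the adjoint at fixed time. By \eqref{Psi},
\begin{equation}\label{zeta}
\Phi_0(x,\xi)-\Phi_0(y,\xi)=(x-y)\zeta(x,y,\xi),
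\end{equation}
where $\zeta-\xi$ is an odd symbol of order $-1$ and size $O(\epsilon)$. Translations act by
\begin{equation}\label{transl}
(\cT_a\phi)(\cdot-y)=\cT_{a_y}\big(\phi(\cdot-y)\big),\qquad a_y=a(t,x-y,\xi)e^{i\Psi_0(x,\xi)-i\Psi_0(x-y,\xi)},
\end{equation}
and the seminorms of $a_y$ and of its $y$-derivatives grow at most polynomially in $y$.

Averaging \eqref{transl} in $y$ and integrating by parts, we see that $\cT_a$ preserves frequency localization. More precisely, if $\vartheta$ is a bump function at scale $M$, or one minus such a function, then $\vartheta(D)\cT_a=\cT_{a'}$, where $a'$ and its derivatives are $O((M+|\xi|)^{-\infty})$ when $\operatorname{dist}(\xi,\operatorname{supp}\vartheta)\gtrsim M+|\xi|$. We will discard such tails without comment.

\begin{lemma}\label{linear}
Let $a,a_1,a_2\in\cA^0$.

(a) The operator $\cT_a$ is bounded on every $H^\sigma$. If $\phi$ has frequencies $\jb\xi\sim N$, then
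\[
\|\cT_a\phi\|_{S_N}+N^{\frac{p-2}8}\|\cT_a\phi\|_{L^4_{t,x}}\lesssim\|\phi\|_{X^0}.
\]
If these frequencies lie in an interval of length $\ell$, it is enough that $|(\ell\partial_\xi)^ka|\lesssim1$ for $k\le2$ on the doubled interval.

(b) Let $M,d\lesssim N$ and $E\subset\{|\xi_1|\sim N,\ \jb{\xi_2}\sim M,\ ||\xi_1|-|\xi_2||\ge d\}$. The part of the product $\cT_{a_1}\phi_1\cdot\cT_{a_2}\phi_2$ in which the frequencies of $(\phi_1,\phi_2)$ lie in $E$ has $L^2_{t,x}$ norm
\[
\lesssim(N^{p-2}d)^{-\frac12}\|\phi_1\|_{X^0}\|\phi_2\|_{X^0}.
\]
\end{lemma}

\begin{proof}
Expanding the amplitudes in Fourier series in $\xi$, we may take them equal to $1$. We may also assume that $\phi,\phi_1,\phi_2$ are free waves.

(a) The $L^\infty_xL^2_t$ bound follows from Plancherel's theorem in $t$, and is trivial for $N\sim1$. For the other bounds we compose the operator with its adjoint. By \eqref{zeta}, the kernel is the integral of $e^{it\xi^p+i(x-y)\zeta}$ against a cutoff to $\jb\xi\sim N$. By van der Corput's lemma and integration by parts, it is $O(N\jb{N(x-y)}^{-1/2})$, and it is $O(N\jb{N(x-y)}^{-2})$ if $|x-y|\gg N^{p-1}|t|$.

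Taking $t=0$ gives the $L^2$ bound, and hence the $H^\sigma$ bound. The Hardy--Littlewood--Sobolev inequality gives the $L^4_xL^\infty_t$ bound. Young's inequality gives
\begin{equation}\label{maximal}
\|\cT e^{itD^p}\phi\|_{L^2_xL^\infty_{|t|\le\tau}}\lesssim(N^p\tau)^{\frac14}\|\phi\|_{L^2},\qquad N^{-p}\le\tau\le1 .
\end{equation}
The $L^4_{t,x}$ bound follows by interpolation between $L^\infty_xL^2_t$ and $L^2_xL^\infty_t$.

(b) By a Whitney decomposition relative to $|\xi_1|=|\xi_2|$ and the Cauchy--Schwarz inequality, we may assume that $E\subset I_1\times I_2$, where $||\xi_1|-|\xi_2||\sim d$, $|I_1|\ll d$ and $|I_2|\ll\min(d,M)$. Take $\tau=\xi_1^p+\xi_2^p$ and $\xi_2$ as variables, and apply Plancherel's theorem in $t$. For fixed $\tau$ we need the norm of the operator from $L^2(I_2)$ to $L^2_x$ with kernel $e^{i\Phi_0(x,\xi_1)+i\Phi_0(x,\xi_2)}$. Insert a smooth cutoff in $\xi_2$ and compose with the adjoint. The resulting phase is $(x-y)\vartheta(\xi_2)$, where $\vartheta=\zeta(\xi_1)+\zeta(\xi_2)$ satisfies
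\[
|\vartheta'|=\big|\zeta'(\xi_2)-\zeta'(\xi_1)(\xi_2/\xi_1)^{p-1}\big|\sim\frac dN,\qquad|\vartheta^{(j)}|\lesssim\frac dN|I_2|^{1-j}.
\]
Thus the kernel is $O(|I_2|\jb{|I_2|(x-y)d/N}^{-2})$, and the squared norm is $O(N/d)$. The Jacobian contributes $N^{1-p}$, which proves the claim.
\end{proof}

\subsection{The cubic Schr\"odinger equation}
Consider the defocusing equation and its linearization,
\begin{equation}\label{nls}
iq_t+q_{xx}=2|q|^2q,\qquad iv_t+v_{xx}=4|q|^2v+2q^2\bar v .
\end{equation}
We view the second equation as a complex linear system for $(v,\bar v)$, with propagator $U(t,t')$.

\begin{proposition}\label{NLS}
If $q$ is a Schwartz solution with $\|q(0)\|_{L^2}\le1$, then, with absolute constants,
\[
\|U(t,0)\|_{L^1\to L^\infty}\lesssim t^6\quad(t\ge1),\qquad\|U(t,0)\|_{L^2\to L^2}\lesssim\jb t^8\quad(t\ge0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Jost solutions.} Write $z=(t,x)$, $\lambda=\xi+i\eta$, $\theta=\lambda x+2\lambda^2t$, $\sigma_3=\operatorname{diag}(1,-1)$ and $Q=\left(\begin{smallmatrix}0&q\\ \bar q&0\end{smallmatrix}\right)$. We use the following standard facts \cite{FT}. The system
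\[
\psi_x=(-i\lambda\sigma_3+Q)\psi,\qquad\psi_t=\big(-2i\lambda^2\sigma_3+2\lambda Q+i\sigma_3(Q_x-Q^2)\big)\psi
\]
is compatible. Its transfer matrix $\sT(\lambda)$ from $z'=(0,y)$ to $z$ is entire and has determinant $1$. The matrix $\sT(\bar\lambda)$ is obtained from $\overline{\sT(\lambda)}$ by exchanging the indices $1$ and $2$. For $\eta\ge0$ there are solutions
\[
\psi_+=e^{i\theta}\alpha_+\binom{r_+}1,\qquad\psi_-=e^{-i\theta}\alpha_-\binom1{r_-},\qquad(\alpha_\pm,r_\pm)\to(1,0)\ \text{ as }x\to\pm\infty,
\]
holomorphic for $\eta>0$ and continuous up to $\eta=0$. The functions $\alpha_\pm-1$, $r_\pm$ and their $x$-derivatives are $O(\jb\lambda^{-1})$, with constants depending on $q$. This last bound will only be used qualitatively.

For $\psi=\psi_+$, the function $|e^{-i\theta}|^2(|\psi_2|^2-|\psi_1|^2)$ has $x$-derivative $-4\eta|e^{-i\theta}\psi_1|^2$. Hence $|\alpha_+|^2(1-|r_+|^2)\ge1$. Moreover
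\[
\partial_x\alpha_+=\bar qr_+\alpha_+,\qquad\partial_x|r_+|^2=4\eta|r_+|^2+2\operatorname{Re}(\bar qr_+)(1-|r_+|^2).
\]
The second identity gives $\|r_+\|_{L^2_x}\le1/(2\eta)$, and the first then bounds $\alpha_+$. The same applies to $\psi_-$, so
\[
0\le-\tfrac12\log(1-|r_\pm|^2)\le h_\pm:=\log|\alpha_\pm|\le\frac1{2\eta}.
\]
Therefore $h_\pm(z;\cdot)$ is the Poisson integral of a positive measure of mass $O(1)$. Using also the Schwarz--Pick lemma between the points $\xi+i$ and $\xi+i\eta$, we obtain
\begin{equation}\label{schur}
\int|r_\pm(z;\xi+i)|^2d\xi\lesssim1,\qquad|\Delta|\gtrsim\eta\quad(0<\eta\le10),\qquad\text{where }\Delta=1-r_+r_- .
\end{equation}
Expressing $\sT$ in the basis $\psi_\pm$ and using $\det\sT=1$, we get $\sT=\sG+\sG'$, with
\[
\sG=\frac{\mathsf d}{\Delta(z')}\binom{r_+(z)}1\big(-r_-(z'),\,1\big),\qquad
\sG'=\frac1{\mathsf d\,\Delta(z)}\binom1{r_-(z)}\big(1,\,-r_+(z')\big)
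\]
and $\mathsf d=e^{i\theta(z)-i\theta(z')}\alpha_+(z)/\alpha_+(z')$. We extend $\sG,\sG'$ to $\eta<0$ by the symmetry of $\sT$.

\emph{Step 2: the kernel of $U(t,0)$.} Let $\circ$ denote the entrywise product. A direct computation shows that $(\psi_1^2,\psi_2^2)$ solves the linearized system whenever $\psi$ solves the system of Step 1. This applies to the columns of $\sG^{\circ2}$. Note also that
\begin{equation}\label{cross}
\sG^{\circ2}-\sT^{\circ2}=-\sG'^{\circ2}-2\sG\circ\sG',\qquad|\sG\circ\sG'|\lesssim\frac{|r(z)||r(z')|}{|\Delta(z)\Delta(z')|},
\end{equation}
where $|r|=|r_+|+|r_-|$. For $f\in C_c^\infty(\R:\mathbb C^2)$, set
\[
v(z)=-\frac1\pi\int_\R\Big[\int\sG^{\circ2}\sigma_3f(y)\,dy\Big]_{\lambda=\xi-i0}^{\lambda=\xi+i0}d\xi .
\]
The inner integral decays rapidly in $\xi$. So $v$ is a smooth solution of the linearized system, bounded with its derivatives on bounded time intervals.

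At $t=0$ we may subtract the entire function $1_{y>x}\sT^{\circ2}$ from $\sG^{\circ2}$ without changing the jump. By \eqref{cross} and two integrations by parts in $y$, the inner integral then equals $f(x)/(2i\lambda)+O(|\lambda|^{-2})$ in both half-planes. Cauchy's theorem gives $v(0)=f$; this is the completeness relation of \cite{Ka}. Pairing with Schwartz solutions of the adjoint system shows that $v(t)=U(t,0)f$.

Let $t>0$ and $\xi_0\in\R$. On $\xi<\xi_0$ replace $\sG^{\circ2}$ by $\sG^{\circ2}-\sT^{\circ2}$, and move the four half-lines to $\eta=\pm1$. The factors $\mathsf d^{\pm2}$ decay in the directions in which they are used. Up to a constant matrix factor, the kernel of $U(t,0)$ is therefore
\begin{equation}\label{kernel}
\int_{\xi_0-i}^{\xi_0+i}\sT^{\circ2}d\lambda+\sum_\pm\pm\Big(\int_{\xi_0}^\infty\sG^{\circ2}(\xi\pm i)\,d\xi+\int_{-\infty}^{\xi_0}(\sG^{\circ2}-\sT^{\circ2})(\xi\pm i)\,d\xi\Big).
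\end{equation}
This expression does not depend on $\xi_0$, so we may now choose $\xi_0=(y-x)/4t$.

\emph{Step 3: the pointwise bound.} Let $t\ge1$. For $0<\eta\le10$ we have
\begin{equation}\label{phi}
\varphi:=\log|\mathsf d|=-4t\eta(\xi-\xi_0)+h_+(z)-h_+(z'),\qquad\|\sT\|\lesssim\eta^{-1}e^{|\varphi|}.
\end{equation}
By \eqref{schur}, \eqref{cross} and \eqref{phi}, the horizontal integrals in \eqref{kernel} are $O(1)$. For the first integral we look for a path on which $\sT$ is not too large.

The function $h=\log\|\sT\|$ is nonnegative and subharmonic, and $h\lesssim t+|\eta|^{-1}$ for $|\lambda-\xi_0|\le10$. We use the Hardy--Littlewood inequality $h(\lambda)^{1/2}\lesssim\int_{|\lambda'-\lambda|<1}h^{1/2}$, which follows from the sub-mean value property at a maximum point of $(1-|\lambda'-\lambda|)^4h(\lambda')$. It gives
\begin{equation}\label{growth}
\log\|\sT\|\lesssim t\qquad\text{for }|\lambda-\xi_0|\le5 .
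\end{equation}

By the weak $(1,1)$ bound for the maximal function, there are points $\xi_\pm\in\xi_0\pm[1,2]$ such that $h_+(z)+h_+(z')\le C$ on the vertical half-lines above them. Let $\eta_0=t^{-2}/100$ and consider the rectangle $[\xi_-,\xi_+]\times[\eta_0,1]$. By \eqref{phi}, $\varphi\ge-C$ on its left side and $\varphi\le C$ on its right side. The compact set $\{|\varphi|\le C\}$ thus meets every path joining these two sides. Consequently it contains a continuum $\mathcal C$ joining the top to the bottom. On $\mathcal C$ we have $\|\sT\|\lesssim t^2$.

Let $\lambda_1\in\mathcal C$ and $|\lambda-\lambda_1|\le2\eta_0$. The set $\mathcal C$ joins $\lambda_1$ to the circle of radius $\frac14$ about $\lambda_1$. By Beurling's projection theorem \cite{GM}, the harmonic measure of this circle, seen from $\lambda$ in the disc minus $\mathcal C$, is $O(\eta_0^{1/2})=O(1/t)$. With \eqref{growth}, this yields $\|\sT(\lambda)\|\lesssim t^2$.

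There are $O(\eta_0^{-2})$ squares of a grid of mesh $\eta_0$ which meet $\mathcal C$. Following them, we join the top of the rectangle to the real axis by a path of length $O(t^2)$ on which $\|\sT\|\lesssim t^2$. It starts at a point of $\mathcal C$ with $\eta=1$, where $|\xi-\xi_0|\lesssim1/t$ by \eqref{phi}. On the segment from that point to $\xi_0+i$ we have $\|\sT\|\lesssim1$. Reflecting the whole path in the real axis, we conclude that the first integral in \eqref{kernel} is $O(t^6)$.

\emph{Step 4: the $L^2$ bound.} On unit time intervals $\|q\|_{L^4_tL^\infty_x}\lesssim1$ by Strichartz estimates, so $U$ is bounded on $L^2$ over such intervals. Let $\|f\|_{L^2}=1$ and let $U_0$ be the free propagator. Then
\[
v(t)=U(t,0)f=U_0(t)f+\int_0^tU(t,t')\,O(|q|^2)\,U_0(t')f\,dt'.
\]
Since $\||q|^2\|_{L^2}\le\|q\|_{L^\infty}$, the contribution of $t'\le t-1$ is $O(t^7)$ in $L^\infty$. The rest is $O(1)$ in $L^2$. Inserting this decomposition into $\|v(t)\|_{L^2}\le1+C\int_0^t\||q|^2v\|_{L^2}$ gives the bound $\jb t^8$.
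\end{proof}

In the next lemma, $X$ and $Y$ are the analogues of $X^0$ and $Y^0$ for $i\partial_t+\partial_x^2$.

\begin{lemma}\label{forced}
There is $c>0$ with the following property. Let $A\ge1$. Let $q,\tilde q\in X$ solve $iq_t+q_{xx}=2|q|^2q+f$ on $I$, with data of $L^2$ norm at most $A$ and with forcing terms $f,\tilde f$ of $Y$ norm at most $cA^{-85}$. Then
\begin{align*}
\|q-\tilde q\|_X&\lesssim A^{40}\big(\|q(0)-\tilde q(0)\|_{L^2}+\|f-\tilde f\|_Y\big),\\
\|q\|_{L^\infty_tL^2_x}&\le\|q(0)\|_{L^2}+CA^{40}\|f\|_Y .
\end{align*}
For the focusing sign, the same holds with $A=1$ if the data have norm at most $c$.
\end{lemma}

\begin{proof}
Let $q_*$ be the unforced solution with datum $q(0)$. The local theory on intervals of length $cA^{-4}$ and the conservation of mass give $\|q_*\|_{L^4_tL^\infty_x}\lesssim A^2$. Hence
\begin{equation}\label{pot}
\||q_*|^2r\|_{L^2_{t,x}}\lesssim A^4\|r\|_{L^\infty_tL^2_x}.
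\end{equation}
As $L^2_{t,x}\subset Y$, we get $\|q_*\|_X\lesssim A^5$. By Proposition \ref{NLS}, scaling and density, the propagator of the equation linearized at $q_*$ has norm $O(A^{32})$ on $L^2$.

To solve the linearized equation with datum in $L^2$ and forcing in $Y$, subtract the solution of the free equation with the same datum and forcing, and use \eqref{pot}. This gives the constant $A^{36}$ in $L^\infty_tL^2_x$. A second use of \eqref{pot} gives the constant $A^{40}$ in $X$.

By the embedding $X\subset L^6_{t,x}$, this bound persists for the linearization at any function within distance $c'A^{-45}$ of $q_*$ in $X$. The contraction principle gives a solution of the forced equation with $\|q-q_*\|_X\lesssim A^{40}\|f\|_Y$, and solutions are unique in $X\subset L^4_tL^\infty_x$. This proves the second estimate. It also shows that the map $(q(0),f)\mapsto q$ has derivative $O(A^{40})$ on the convex set under consideration, which proves the first. The last assertion is the usual small data theory.
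\end{proof}

\section{Nonlinear estimates}\label{nonlin}

If $\|u\|_{H^{l-1}}\le1$, then
\begin{equation}\label{Fbound}
N^{-l}\|P_NF(u)\|_{L^2}+\|P_1G(u,u)\|_{L^1}+\|P_1F_{\ge3}(u)\|_{L^1}\lesssim\|u\|_{H^{l-1}}^2 .
\end{equation}
Indeed, if the highest input frequency $K$ is comparable to $N$, we put that factor in $L^2$ and obtain $N^{p-2}N^{1-l}=N^l$. If $K\gg N$, two factors have frequency $\sim K$ and the symbol is $O(NK^{2l-2})$. We put these two in $L^2$, sum over $K$, and obtain $N^{3/2}$ from Bernstein's inequality. The $L^1$ bounds, and \eqref{weak}, are proved in the same way.

Throughout this section $u\in L^\infty(I:H^{l-1})$ is a weak solution with datum $u_0$.

\subsection{Removal of the quadratic terms}
We have
\[
\Omega:=(\xi_1+\xi_2)^p-\xi_1^p-\xi_2^p=\xi_1\xi_2(\xi_1+\xi_2)\,\Omega_0(\xi_1,\xi_2),
\]
where the polynomial $\Omega_0$ is positive away from the origin. So $\xi_1\xi_2m_2/\Omega=\gamma/\Omega_0$ is smooth away from the origin, homogeneous of degree $0$, and equal to $\beta$ on the axes. Let $B$ be the bilinear operator with symbol
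\begin{equation}\label{bsymbol}
\mathfrak b=\big(1-\chi(\tfrac{\xi_1}4)\chi(\tfrac{\xi_2}4)\big)\frac{m_2}\Omega-\frac{\nu(\xi_1+\xi_2)}2\Big(\frac{\chi(\xi_1)}{\xi_1}+\frac{\chi(\xi_2)}{\xi_2}\Big).
\end{equation}
The singularities on the axes cancel, and $|\partial_1^j\partial_2^k\mathfrak b|\lesssim\jb{\xi_1}^{-1-j}\jb{\xi_2}^{-1-k}$.

\begin{lemma}\label{Blemma}
For $\sigma\ge s_0$ we have $\|B(u,u)\|_{S^{\sigma+1}}\lesssim\|u\|_{S^{s_0}}\|u\|_{S^\sigma}$ and
\[
\|P_NB(u,u)\|_{L^2_{t,x}}+N^{-\frac p4}\|P_NB(u,u)\|_{L^2_xL^\infty_t}\lesssim N^{-s_0-2}\|u\|_{S^{s_0}}^2 .
\]
Also $\|B(u_0,u_0)\|_{H^{\sigma+1/2}}\lesssim\|u_0\|_{H^{s_0}}\|u_0\|_{H^\sigma}$. The corresponding bilinear estimates hold.
\end{lemma}

\begin{proof}
For $M\le K$, the function $B(u_M,u_K)$ is a superposition, of total mass $O(M^{-1}K^{-1})$, of products of translates of $u_M$ and $u_K$. For the first and last estimates we use $\|u_M\|_{L^\infty}\lesssim M^{1/2-s_0}\|u\|_{S^{s_0}}$, or its version at fixed time. The sums converge because $s_0>-\frac12$. The only exception is the $L^2_xL^\infty_t$ norm when $M\sim K\gg N$. There we put both factors in $L^4_xL^\infty_t$, which gives $K^{-3/2-s_0-\sigma}$.

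For the second estimate, let $\|u\|_{S^{s_0}}=1$. We use
\[
\|u_Mu_K\|_{L^2_{t,x}}\le M^{\frac p4-s_0}K^{-l-s_0},\qquad\|u_Mu_K\|_{L^2_xL^\infty_t}\le(MK)^{\frac14-s_0},
\]
and sum over $M\le K\sim N$ and over $M\sim K\gg N$.
\end{proof}

Define $V=P_1u$ and
\[
Z(t,x)=\int_0^t\Big(D^{p-1}V+P_1G(u,u)+\int_{-\infty}^xP_1F_{\ge3}(u)\Big)dt',
\]
so that $\partial_xZ=V-P_1u_0$. Our new unknown is the real function
\[
g=\cW^*w,\qquad\text{where}\quad w=u+B(u,u),\quad\cW=\cT_{\exp(-i\nu Z)} .
\]

\begin{lemma}\label{geq}
Assume that $\|V\|_{L^\infty_tL^2_x}+\|Z\|_{L^\infty}\lesssim\epsilon$. Then
\begin{equation}\label{recover}
u=\cW g+u',\qquad u'=-\cR w-B(u,u),
\end{equation}
where $\cR$ is a pseudodifferential operator of order $-2$ and size $O(\epsilon)$, uniformly in $t$. Moreover
\begin{equation}\label{Lg}
\begin{split}
\cL g={}&\cW^*\big[F_{\ge3}(u)+2B(u,F(u))-\Gamma(V,B(u,u))+F_0(u,u)\big]\\
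&+i\nu(D)\cW^*\Big[wP_1G(u,u)+w\int_{-\infty}^xP_1F_{\ge3}(u)\Big]\\
&+\sum_{j,k\le p}\cT_{\alpha_{jk}}^*(w\,\partial_x^jV\partial_x^kV)+\cT_\alpha^*w .
\end{split}
\end{equation}
Here $\Gamma$ is a bilinear differential operator of order $p-2$, $F_0$ has a smooth compactly supported symbol, $\alpha_{jk}\in\cA^{p-4}$ and $\alpha\in\epsilon\cA^{-1}$. For fixed $P_1u_0$, the symbols $e^{-i\nu Z}-1\in\epsilon\cA^{-1}$, $\alpha$, $\alpha_{jk}$ and that of $\cR$ are Lipschitz functions of $(V,Z)\in L^\infty_tL^2_x\times L^\infty$.
\end{lemma}

\begin{proof}
The phase of $\cW$ is $\Phi=x\xi-\Psi$, where $\Psi=\Psi_0+\nu Z$ and $\partial_x\Psi-\nu V\in\epsilon\cA^{-p}$. It satisfies the analogue of \eqref{zeta}. Taking $\zeta$ as integration variable, we see that $\cW\cW^*$ is the pseudodifferential operator with amplitude $\partial\xi/\partial\zeta=1+O(\epsilon\jb\zeta^{-2})$. This gives \eqref{recover} with $\cR=\cW\cW^*-1$.

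Let $\varpi(\eta,\xi)=(\xi^p-(\xi-\eta)^p-\eta^p)/(\eta\xi)$, and let $\Gamma$ have symbol $2i\beta\varpi(\xi_1,\xi_1+\xi_2)$. The quadratic part of $\cL w$ has symbol $i(m_2-\Omega\mathfrak b)$, so that
\[
\cL w=\Gamma(V,u)+F_0(u,u)+F_{\ge3}(u)+2B(u,F(u)).
\]
At our regularity this is justified by computing with $P_{\le K}u$ and letting $K\to\infty$, thanks to \eqref{Fbound}.

Write $\Gamma(V,u)=\Gamma(V,w)-\Gamma(V,B(u,u))$ and differentiate $\widehat g=\int e^{-i\Phi}w\,dx$ in time. After integration by parts, the terms $iD^pw+\Gamma(V,w)$ contribute
\[
\int e^{-i\Phi}w\,\big[i\xi^p+(\xi^p-(\xi-D)^p)\Psi+2i\beta\varpi(D,\xi)V+\mathcal Q\big]dx .
\]
The symbol $\mathcal Q$ has order $p-4$ and is at least quadratic in $V$, $\partial_x\Psi$ and their derivatives. It gives the $\alpha_{jk}$ and a contribution to $\alpha$. The two middle terms add up to
\[
i\varpi(D,\xi)(2\beta V-\xi\partial_x\Psi)+D^p\Psi\in\epsilon\cA^{-1}.
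\]
Finally, $\partial_t\Psi=\nu\partial_tZ$ produces the second line of \eqref{Lg} and one more contribution to $\alpha$.
\end{proof}

The kernel of $P_M\cR P_N$ is dominated, uniformly in $t$, by a convolution kernel of mass $O(\epsilon N^{-2})$ if $M\sim N$, and of rapidly decaying mass otherwise. Hence $\cR$ gains two derivatives in each of the norms which make up $S^\sigma$.

\subsection{Estimates for the change of variables}
Put
\[
\cN_\sigma=\|g\|_{X^\sigma}+\|u\|_{S^\sigma},\qquad\cN(u)=\cN_{s_0}+\|Z\|_{L^\infty}.
\]
In the rest of this section, $u$ and $\tilde u$ are two solutions such that
\begin{equation}\label{small}
\cN(u)\le\epsilon,\qquad\cN(\tilde u)\le\epsilon,\qquad P_1u_0=P_1\tilde u_0 .
\end{equation}
In particular they share the operator $\cT$.

Consider a multilinear operator whose inputs are localized at frequencies $K_1\ge\dots\ge K_n$. We say that it has \emph{size} $\Lambda$ if it equals $\int k(y)\prod_jf_j(x-y_j)\,dy$, with $\int|k|\jb y^m\lesssim_m\Lambda\log(2K_1)$ for all $m$. In view of \eqref{transl}, it can be estimated like $\Lambda$ times the product. We omit the logarithm, since all exponents below leave room for it.

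To compute exponents, we normalize each input at regularity $s_*$, as if $\|u_K\|_{S_K}=K^{-s_*}$. In particular an input placed in $L^\infty$ costs $K^{3/4}$. Passing to the actual regularity $s_0$ then costs $\prod_jK_j^{1/48}$.

\begin{lemma}\label{equiv}
We have $\cN(u)\lesssim\|g\|_{X^{s_0}}$ and, for $\sigma\ge s_0$,
\begin{equation}\label{uTg}
\|u-\cT g\|_{S^{\sigma+1}}+\|w-\cT g\|_{S^{\sigma+1}}\lesssim\epsilon\cN_\sigma .
\end{equation}
For $\sigma=s_0$, the same estimates hold with $u,w,g,Z$ replaced by $u-\tilde u$, $w-\tilde w$, $g-\tilde g$, $Z-\tilde Z$. Moreover, for $k\ge3$, each normalized dyadic piece of $P_1F_k(u)$ satisfies
\begin{equation}\label{L1}
\|P_1F_k(u_{K_1},\dots,u_{K_k})\|_{L^1_{t,x}}\lesssim K_1^{-k/16}.
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{linear} and \ref{Blemma} and \eqref{recover} give \eqref{uTg}, and hence $\|u\|_{S^{s_0}}\lesssim\|g\|_{X^{s_0}}$.

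In \eqref{L1} we may assume $K_1\sim K_2$. Since $m_k(\xi,-\xi,0,\dots,0)=0$, the polynomial $m_k$ lies in the ideal generated by $\xi_1+\dots+\xi_k$ and $\xi_3,\dots,\xi_k$. So $P_1F_k$ has size $K_1^{p+1-2k}K_3$. Put one of the two highest factors in $L^\infty_xL^2_t$, the other in $L^2_{t,x}$, the third in $L^2_xL^\infty_t$, and the rest in $L^\infty$. This gives
\[
K_1^{-\frac32}K_3^{\frac52}K_1^{-\frac54(k-3)},
\]
which suffices for $k\ge4$.

For $k=3$ we insert \eqref{recover}. The term $u'$ gains two derivatives in $L^2_{t,x}$ and in $L^2_xL^\infty_t$, so any product containing it is $O(K_1^{-1})$. There remain three factors $\cW g$ whose frequencies add up to $O(1)$. The largest modulus is then at least about twice the smallest. After splitting $g$ into pieces of small relative frequency width, Lemma \ref{linear}(b) applies to this pair with $d\sim K_1$. With the other factor in $L^2_{t,x}$, we obtain $K_1^{-3/2}K_3^{1-s_*}\le K_1^{-1/4}$.

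This proves \eqref{L1}, which is summable at regularity $s_0$. In addition,
\[
\|P_1G(u,u)\|_{L^\infty_xL^1_t}\lesssim\sum_KK^{p-3-2l-2s_0}\|u\|_{S^{s_0}}^2\lesssim\|u\|_{S^{s_0}}^2 .
\]
Thus $\|Z\|_{L^\infty}\lesssim\cN_{s_0}$. All these estimates are multilinear, and the symbols are Lipschitz in $(V,Z)$. The estimates for differences follow by telescoping and absorbing the terms which carry a factor $\epsilon$.
\end{proof}

\subsection{Reduction to Schr\"odinger equations}
Divide each interval $[N,2N]$ into cells of length $N^{1-l}$. The middle third of a cell contains $\gtrsim N^{1/4}$ disjoint intervals of length $N^{3/4-l}/10$. We choose one of them which carries, both for $g$ and for $\tilde g$, a fraction $O(N^{-1/4})$ of the squared $X^0$ norm on that cell, and we call it an \emph{edge}.

The midpoints of the edges cut $[0,\infty)$ into intervals $J$, with centers $\xi_J$ and lengths $\sim\xi_J^{1-l}$. Set $g_J=1_J(D)g$, and define $f_J$ by
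\begin{equation}\label{block}
\cL g_J=i\kappa\,\xi_J^{p-4}|g_J|^2g_J+f_J .
\end{equation}
We define $\tilde f_J$ in the same way.

\begin{proposition}\label{main}
Under the assumptions \eqref{small}, for $\sigma\ge s_0$,
\begin{align*}
\Big(\sum_J\xi_J^{2(\sigma+\frac1{15})}\|f_J\|_{Y^0}^2\Big)^{\frac12}&\lesssim\epsilon\cN_\sigma,\\
\Big(\sum_J\xi_J^{2(s_0+\frac1{15})}\|f_J-\tilde f_J\|_{Y^0}^2\Big)^{\frac12}&\lesssim\epsilon\|g-\tilde g\|_{X^{s_0}} .
\end{align*}
\end{proposition}

\begin{proof}
The terms of \eqref{Lg} containing $F_0$ and $\alpha$ gain one derivative in $L^\infty_tL^2_x$ and are harmless. We split the others into dyadic pieces, with input frequencies $K_1\ge\dots\ge K_n$. We test each piece against a function $\phi$ of frequency $N\lesssim K_1$, with $\|\phi\|_{X^0}=N^{s_*}$. Call the piece \emph{acceptable} if the result is
\[
O\Big(K_1^{-\frac1{20}}\prod_jK_j^{-\frac1{48}}\Big).
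\]
For this it suffices to obtain $K_1^{-1/8}$ when $n=3$, or $K_1^{-n/16}$ in general.

Acceptable pieces obey the stated bounds. Indeed, testing controls them in the Bourgain space with modulation index $-b$, and they are trivially $O(K_1^C)$ in $L^2_{t,x}$, with $C=C(l)$. By interpolation, the passage to the index $b-1$ costs an arbitrarily small power of $K_1$ if $b$ is close to $\frac12$. We then measure one input of frequency $\gtrsim N$ at regularity $\sigma$ and the others at regularity $s_0$, and we sum, using $\frac1{15}<\frac1{20}+\frac1{48}$. Differences are treated by telescoping and Lemma \ref{equiv}.

\emph{Step 1: the basic estimate.} Let $\psi=\cT_a\phi$ with $a\in\cA^0$. Among $u_{K_1},u_{K_2},u_{K_3},\psi$, put the two of highest frequency in $L^\infty_xL^2_t$ and the other two in $L^2_xL^\infty_t$. We get
\begin{equation}\label{basic}
\iint|u_{K_1}u_{K_2}u_{K_3}\psi|\lesssim K_1^{4-p}\Big(\frac{K_3}{K_1}\Big)^{\frac32}\frac N{K_1}.
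\end{equation}
More precisely, the last factor is $(K_2/K_1)^{3/2}$ if $N\sim K_1$, and $(N/K_1)^{(p-3)/2}$ if $N\ll K_1$.

\emph{Step 2: terms of degree at least four.} We use \eqref{basic} and put the remaining factors in $L^\infty$. For $k\ge4$, $F_k$ has size $K_1^{p+2-2k}$ and yields $K_1^{-5(k-3)/4}$. For $k\ge3$, $B(u,F_k(u))$ has size $N^{-1}K_1^{p+2-2k}$ and yields $K_1^{-1/4-5(k-3)/4}$. For the term containing $\int_{-\infty}^x$, we put $w$ and $\psi$ in $L^\infty_tL^2_x$ and use \eqref{L1} and the factor $\nu=O(N^{-1})$; here $w$ is the input measured at regularity $\sigma$. All these pieces are acceptable.

\emph{Step 3: unbalanced cubic terms.} Each cubic term of \eqref{Lg} has size $K_1^{p-3}/K_3$, if we include the orders of $\nu$ and $\alpha_{jk}$. For $B(u,F_2(u,u))$ this uses $F_2=\partial_xG$. So \eqref{basic} gives
\begin{equation}\label{crude}
(K_3/K_1)^{\frac12}\,N/K_1 .
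\end{equation}
The terms containing $V$ have $K_3\sim1$ and are acceptable. In the others, \eqref{uTg} and \eqref{crude} allow us to replace $u$ and $w$ by $\cT g$, and $\cW$ by $\cT$, with error $O(K_1^{-1/2})$. Writing $v=\cT g$, we are left with
\begin{equation}\label{cubic}
\cT^*\big[F_3(v,v,v)+2B(v,F_2(v,v))\big]+i\nu(D)\cT^*\big[vP_1G(v,v)\big].
\end{equation}
If $M=\min(K_3,N)\ll K_1$, we pair the factor of frequency $M$ with one of frequency $\sim K_1$ and apply Lemma \ref{linear}(b). This improves \eqref{crude} by $M^{-p/4}$, giving $O(K_1^{-1/2})$.

\emph{Step 4: balanced terms off the diagonal.} Now all four frequencies are $\sim N$. We may assume that $N$ is large and that $\phi=\sum_J\phi_J$ has positive frequencies. The operator has size $N^{p-4}$, and the $L^4$ estimate of Lemma \ref{linear} gives $O(1)$. We need to gain $N^{-1/8}$.

The expression is a superposition of integrals $\iint v_1v_2v_3\bar v_0$, where $v_j=\cT_{a_j}\phi_j$. Up to translation, $\phi_0=\phi$, and two of the inputs, say $\phi_1$ and $\phi_2$, are pieces of $g$ or $\tilde g$. The third may be a piece of $g-\tilde g$. Let $v_{j,J}$ be the contribution of the frequencies $|\xi|\in J$ of $\phi_j$.

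By the choice of the edges, deleting them and their reflections from $\phi_1$ and $\phi_2$ makes an error $O(N^{-1/8})$. After this deletion, Lemma \ref{linear}(b) applies with $d\sim N^{3/4-l}$ to
\[
v_1v_3-\sum_Jv_{1,J}v_{3,J}\qquad\text{and}\qquad v_2\bar v_0-\sum_{J'}v_{2,J'}\bar v_{0,J'} .
\]
Its constant is $N^{-(p-2)/4-1/8}$, which is the required gain over two $L^4$ estimates. In the remaining double sum, for $J\ne J'$, we apply the same lemma to $v_{1,J}\bar v_{0,J'}$ and to $v_{3,J}v_{2,J'}$, and we sum by the Cauchy--Schwarz inequality in $J$ and in $J'$. Finally we restore the edges. Thus, up to $O(N^{-1/8})$, only the terms in which all four frequencies lie in the same set $J\cup(-J)$ remain.

\emph{Step 5: the diagonal.} Since $\cT$ preserves frequency localization, two inputs have frequencies in $J$ and one in $-J$. Let $x_J=\partial_\xi\Phi_0(x,\xi_J)$ and $\theta_J=\Phi_0(x,\xi_J)-\xi_Jx_J$. By \eqref{Psi},
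\[
|J|^2|\partial_\xi^2\Psi_0|+|\partial_x\Psi_0|+|J|\lesssim N^{-1},\qquad\partial_xx_J=1+O(N^{-2}).
\]
Taylor's formula therefore gives, for $\phi$ with frequencies in $\pm J$,
\[
(\cT\phi)(x-y)=e^{\mp iy\xi_J}e^{\pm i\theta_J(x)}\phi(x_J(x))+\cT_r\phi(x),
\]
where $|(|J|\partial_\xi)^kr|\lesssim N^{-1}\jb y^3$ for $k\le2$. By the $L^4$ estimate, the terms containing $\cT_r$ are $O(N^{-1})$. In the main term the phases $\theta_J$ cancel, and we take $x_J$ as integration variable. The factors $e^{\mp iy\xi_J}$ freeze the symbol of \eqref{cubic} at the frequencies $\pm\xi_J$.

By \eqref{bsymbol}, the term with $\nu$ in \eqref{cubic} restores the part subtracted from $m_2/\Omega$. So this symbol is $i$ times
\begin{equation}\label{cubicsymbol}
m_3(\xi_1,\xi_2,\xi_3)+2\,\frac{m_2}\Omega(\xi_1,\xi_2+\xi_3)\,m_2(\xi_2,\xi_3),
\end{equation}
extended by continuity to $\xi_2+\xi_3=0$. Its sum over the three arrangements of $(\xi_J,\xi_J,-\xi_J)$ is $\kappa\xi_J^{p-4}$. Hence the diagonal contributes $i\kappa\xi_J^{p-4}1_J(D)(|g_J|^2g_J)$, up to acceptable errors.

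It remains to remove the projection $1_J(D)$. Test $|g_J|^2g_J$, or one term of the telescoped difference, against a function with frequencies $\sim N$ outside $J\cup(-J)$. Split one factor $g_J$ or $\tilde g_J$ into its part on the edges and the rest. The first part gains $N^{-1/8}$ by the choice of the edges. The second gains $N^{-1/8}$ by Lemma \ref{linear}(b) with $\Psi_0=0$, applied to its product with the test function. These bounds are square summable over $\xi_J\sim N$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

For $\lambda\le1$ we have $\|\lambda^2u_0(\lambda\,\cdot)\|_{H^s}\lesssim\lambda^{3/2+\min(s,0)}\|u_0\|_{H^s}$. For the positive results it is therefore enough to consider small data on the time interval $[0,1]$.

\subsection{\textit{A priori} estimates}

\begin{proposition}\label{apriori}
Let $u,\tilde u\in L^\infty(I:H^{l-1})$ be weak solutions which satisfy \eqref{small}, and whose data have $H^{\underline s}$ norm at most $\epsilon$. Then
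\begin{equation}\label{lip}
\cN(u)\lesssim\|u_0\|_{H^{\underline s}},\qquad\|u-\tilde u\|_{S^{s_0}}\lesssim\|u_0-\tilde u_0\|_{H^{\underline s}} .
\end{equation}
Moreover, for every $s\ge\underline s$, we have $\|u\|_{L^\infty_tH^s}\lesssim\|u_0\|_{H^s}$ and, for large $K$,
\begin{equation}\label{tail}
\|P_{>K}u\|_{L^\infty_tH^s}\lesssim\|P_{>K/C}u_0\|_{H^s}+K^{-\frac1{40}}\|u_0\|_{H^s}.
\end{equation}
\end{proposition}

\begin{proof}
Since $g(0)=\cT^*(u_0+B(u_0,u_0))$, Lemma \ref{Blemma} gives $\|g(0)\|_{H^s}\lesssim\|u_0\|_{H^s}$, and the same for differences in $H^{\underline s}$. We claim that, for $\xi_J\sim N$,
\begin{align}
\|g_J-\tilde g_J\|_{X^0}&\lesssim N^{40\delta}\big(\|g_J(0)-\tilde g_J(0)\|_{L^2}+\|f_J-\tilde f_J\|_{Y^0}\big),\label{J1}\\
\|g_J\|_{L^\infty_tL^2_x}&\lesssim\|g_J(0)\|_{L^2}+N^{40\delta}\|f_J\|_{Y^0},\label{J2}
\end{align}
and that \eqref{J1} also holds with $\tilde g_J$ and $\tilde f_J$ replaced by $0$.

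This is clear if $\kappa=0$. It is also clear for bounded $N$, since the cubic term in \eqref{block} can then be absorbed for small $\epsilon$. For large $N$, replace $\xi^p$ in \eqref{block} by its Taylor polynomial of degree two at $\xi_J$. As $N^{p-3}|J|^3\lesssim N^{-1}$, this adds to $f_J$ a linear term of norm $O(N^{-1}\|g_J\|_{X^0})$, and it changes the norms of $X^0$ and $Y^0$ into equivalent ones at these frequencies. Set
\[
g_J(t,x)=e^{i(x\xi_J+t\xi_J^p)}\Big(\frac2{|\kappa|\xi_J^{p-4}}\Big)^{\frac12}\,\overline q\Big(t,\frac{x+p\xi_J^{p-1}t}{\big(\binom p2\xi_J^{p-2}\big)^{1/2}}\Big).
\]
Then $iq_t+q_{xx}=2(\operatorname{sgn}\kappa)|q|^2q+f$, and the passage from $g_J$ to $q$ multiplies all norms by a factor $\sim N^{s_*}$. By Proposition \ref{main},
\[
\|q(0)\|_{L^2}\lesssim\epsilon N^{s_*-\underline s},\qquad\|f\|_Y\lesssim\epsilon N^{\frac1{48}-\frac1{15}}\le\epsilon N^{-85\delta}.
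\]
So Lemma \ref{forced} applies, with $A=N^\delta$ if $\kappa>0$ and with $A=1$ if $\kappa<0$. The added linear term is absorbed because $80\delta<1$. This proves the claim.

We have $s_0+40\delta\le\underline s$ and $40\delta+\frac1{25}<\frac1{15}$. Square summing \eqref{J1} and using Proposition \ref{main}, we get
\[
\|g-\tilde g\|_{X^{s_0}}\lesssim\|u_0-\tilde u_0\|_{H^{\underline s}}+\epsilon\|g-\tilde g\|_{X^{s_0}},
\]
and likewise for $g$ itself. With Lemma \ref{equiv}, this gives \eqref{lip}. In the same way, using \eqref{uTg},
\[
\cN_{\sigma'}\lesssim\|u_0\|_{H^{\sigma'+40\delta}}+\cN_\sigma\qquad\text{for }s_0\le\sigma\le\sigma'\le\sigma+\tfrac1{25}.
\]
By iteration, $\cN_{s-40\delta}\lesssim\|u_0\|_{H^s}$. Since $\frac1{15}-80\delta>\frac1{40}$, the last terms in \eqref{J2} are then square summable with the weight $N^{s+1/40}$. By \eqref{uTg} and Lemma \ref{Blemma}, the functions $u-\cT g$ and $g(0)-\cT^*u_0$ are bounded in $H^{s+1/2}$ by $C\|u_0\|_{H^s}$. The $H^s$ bound and \eqref{tail} follow.
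\end{proof}

\subsection{Existence}\label{existence}
We use the following theorem of Kenig, Ponce and Vega \cite{KPV94}. For each equation $\partial_tu+\partial_x^{2l+1}u+P(u,\dots,\partial_x^{2l}u)=0$, where $P$ is a polynomial without constant or linear terms, there is $m$ such that the problem is locally well-posed in $H^k\cap L^2(|x|^mdx)$ for all large $k$. The time of existence depends only on the norm of the datum.

Let $u_0$ be a Schwartz function with $\|u_0\|_{H^{\underline s}}\ll\epsilon$, and let $u$ be the corresponding solution for one large $k$. The quantity $\cN(u)$ is continuous in $T$, and it is $O(\|u_0\|_{H^{\underline s}})$ as $T\to0$. By \eqref{lip}, it stays below $\epsilon$ as long as $u$ exists and $T\le1$. Proposition \ref{apriori} then bounds all the Sobolev norms of $u$.

Let $\rho\ge1$ be a weight such that $|\partial_x^j(\rho^2)|\lesssim_j\rho^{2\theta}$ for all $j\ge1$ and some $\theta\in[\frac23,1)$. Interpolation on unit intervals and H\"older's inequality give $\|\rho^\theta u\|_{H^p}\lesssim\|\rho u\|_{L^2}^\theta\|u\|_{H^{p/(1-\theta)}}^{1-\theta}$, and the same with $\frac23$ in place of $\theta$. Hence
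\begin{equation}\label{weight}
\frac d{dt}\|\rho u\|_{L^2}^2\lesssim\|\rho^\theta u\|_{H^p}^2+\|\rho^{2/3}u\|_{H^p}^3\lesssim1+\|\rho u\|_{L^2}^2,
\end{equation}
with constants depending on Sobolev norms of $u$. Taking $\rho=\jb x^{m/2}$, we see that the weighted norm stays bounded. Therefore $u$ extends to a solution in $C([0,1]:H^\infty)$.

\subsection{Uniqueness}\label{uniqueness}

\begin{lemma}\label{uncond}
If $u$ is a weak solution and $\epsilon'=\|u\|_{L^\infty(I:H^{l-1})}$ is small enough, then $\cN(u)\lesssim\epsilon'$.
\end{lemma}

\begin{proof}
By \eqref{Fbound} we have $\|Z\|_{L^\infty}\lesssim\epsilon'$, so Lemma \ref{geq} applies. Divide $I$ into at most $K^{p-2}$ intervals of length at most $K^{2-p}$. On each of them, $\|u_K\|_{L^\infty_tL^2_x}+\|P_KF(u)\|_{L^1_tL^2_x}\lesssim\epsilon'K^{1-l}$ by \eqref{Fbound}. Apply Duhamel's formula on each interval, with the local smoothing estimate and \eqref{maximal} for $\Psi_0=0$, and square sum. We obtain
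\begin{equation}\label{start}
\|u_K\|_{L^2_xL^\infty_t}\lesssim\epsilon'K,\qquad\|u_K\|_{L^\infty_xL^2_t}\lesssim\epsilon'K^{-l-\sigma},
\end{equation}
with $\sigma=-\frac12$.

Suppose that \eqref{start} holds for some $\sigma\in[-\frac12,s_*-\frac14]$. Putting one factor in $L^\infty$, we see that $B(u,u)$ satisfies \eqref{start} and the $L^\infty_tL^2_x$ bound of $u_K$ with a gain of one derivative. So $w$ obeys the same bounds as $u$.

We now estimate \eqref{Lg}. The terms containing $F_0$, $\alpha$ and $\int_{-\infty}^x$ belong to $L^\infty_tH^{l-1}$. All the others have size at most $K_1^{p-3}/K_3$. Test them against $\psi$ with $\|\psi\|_{S_N}\lesssim1$. Put the third input in $L^2_xL^\infty_t$ and the lower ones in $L^\infty$.

If $N\sim K_1$, put $\psi$ and the first input in $L^\infty_xL^2_t$, and the second input in $L^2_xL^\infty_t$. The result is $O(K_1^{-1-\sigma})$. If $N\ll K_1\sim K_2$, put the first input in $L^\infty_xL^2_t$, the second in $L^2_{t,x}$, and $\psi$ in $L^\infty$. The result is $O(K_1^{-1-\sigma}N^{1/2})$.

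After multiplication by $N^{\sigma+1/4}$, both bounds are $O(K_1^{-1/4})$. Interpolating as in Proposition \ref{main}, we get $\|g\|_{X^{\sigma+1/4}}\lesssim\epsilon'$. By \eqref{recover}, the bounds \eqref{start} then hold with $\sigma+\frac14$.

After finitely many steps we reach $\sigma=s_*$ and $\|g\|_{X^{s_*}}\lesssim\epsilon'$. Finally, interpolation between $L^2_xL^\infty_t$ and $L^\infty$ gives $\|u_K\|_{L^4_xL^\infty_t}\lesssim\epsilon'K^{5/4-l/2}\le\epsilon'K^{1/4-s_*}$. Thus $\|u\|_{S^{s_*}}\lesssim\epsilon'$.
\end{proof}

Let $u,\tilde u\in L^\infty([0,T]:H^{l-1})$ be weak solutions with the same datum. They are weakly continuous in $H^{l-1}$, and after rescaling both are small. Lemma \ref{uncond} and \eqref{lip}, applied on successive intervals of length at most one, show that $u=\tilde u$.

\subsection{Persistence property and continuity of the flow map}
We argue by frequency truncation, in the manner of Bona and Smith \cite{BS}. Let $s\ge\underline s$, and let $u_0^n$ be Schwartz functions, small in $H^{\underline s}$, which converge to $u_0$ in $H^s$. Let $u^n$ and $u^{n,K}$ be the solutions with data $u_0^n$ and $P_{\le K}u_0^n$, where $K\ge2$.

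Fix $K$. The functions $u^{n,K}$ are bounded in $C^1([0,1]:H^k)$ for every $k$. Their data form a precompact subset of $L^2$. They are therefore bounded in $L^2(\rho^2dx)$ for some weight $\rho$ as in Subsection \ref{existence} which tends to infinity. By \eqref{weight}, the sequence $(u^{n,K})_n$ is precompact in $C([0,1]:H^k)$. By Subsection \ref{uniqueness} it has only one limit point, so it converges.

The data $u_0^n$ and $P_{\le K}u_0^n$ have the same projection $P_1$. Hence \eqref{lip} gives
\[
\sup_n\|u^n-u^{n,K}\|_{S^{s_0}}\lesssim\sup_n\|P_{>K}u_0^n\|_{H^s}\underset{K\to\infty}{\longrightarrow}0 .
\]
So $(u^n)$ is a Cauchy sequence in $C([0,1]:H^{s_0-1})$, and by \eqref{tail} also in $C([0,1]:H^s)$. Since this holds for every approximating sequence, the limit depends only on $u_0$. A diagonal argument shows that it depends continuously on $u_0$. This proves Theorem \ref{thm2}.

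For $s\ge l-1$, the limit is a weak solution by the multilinear form of \eqref{Fbound}. The proof of Theorem \ref{thm1}(a) is complete.

\subsection{Failure of uniqueness below $H^{l-1}$}
Let $\gamma_0=\gamma(1,-1)\ne0$ and $\|f\|_\circ=\sup_t\int\jb\xi^{-p}|\widehat f(t,\xi)|\,d\xi$. Let $\mathcal E$ be the set of real functions on $[0,1]\times\R$ which vanish near $t=0$ and whose Fourier transform in $x$ is smooth and compactly supported.

Let $u\in\mathcal E$, $E=\cL u-F(u)$, $\varepsilon>0$ and $s<l-1$. We claim that there is $U\in\mathcal E$, with Fourier support disjoint from that of $u$, such that
\begin{equation}\label{step}
\|U\|_{L^\infty_tH^s}+\|\cL(u+U)-F(u+U)\|_\circ\le\varepsilon,\qquad[u+U]\le[u]+C\|E\|_\circ+\varepsilon .
\end{equation}

Removing a small neighborhood of the zero frequency from $E$, we find $r\in\mathcal E$ such that $\|\partial_xr\|_\circ\le\|E\|_\circ$ and $\|E-\partial_xr\|_\circ$ is as small as we wish. Choose a smooth $\theta(t)$ which vanishes near $0$ and equals $1$ on the time support of $r$. Fix a real $\varphi$ with $\widehat\varphi\in C_c^\infty$ and $\varphi(0)=1$, and set
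\[
a=\mu\,\theta(t)\varphi(x/L)+\frac r{4\gamma_0\mu},\qquad U=2K^{1-l}a\cos(Kx).
\]
We have
\[
2\gamma_0\partial_x(a^2)=\partial_x\big(\varphi(x/L)r\big)+O(\mu^2/L)+O(\mu^{-2})
\]
in the norm $\|\cdot\|_\circ$. Taking first $\mu$ and then $L$ large, we make $\|E-2\gamma_0\partial_x(a^2)\|_\circ$ as small as we wish. The same computation shows that
\begin{equation}\label{abs}
\iint\frac{|\xi_1+\xi_2|}{\jb{\xi_1+\xi_2}^p}|\widehat a(t,\xi_1)\widehat a(t,\xi_2)|\,d\xi_1d\xi_2
\end{equation}
is at most $C\|E\|_\circ$, up to an arbitrarily small error.

Now let $K\to\infty$. Then $\|U\|_{L^\infty_tH^s}=O(K^{s+1-l})$ tends to zero. Expand $\cL U-F(u+U)+F(u)$ according to the powers of $e^{iKx}$. The terms with a nonzero power are $O(K^{1-l})$ in the norm $\|\cdot\|_\circ$, because their symbols are $O(K^p)$. The terms with power zero contain at least two factors $U$. If their degree is at least three, they are $O(K^{p-4}K^{2-2l})=O(K^{-1})$. The remaining quadratic term converges to $-2\gamma_0\partial_x(a^2)$. These bounds hold with absolute values inside the Fourier integrals, where the quadratic term gives a multiple of \eqref{abs} in the limit. This proves \eqref{step}.

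Start from any nonzero $u^1\in\mathcal E$, and define $u^{n+1}=u^n+U^n$ by \eqref{step}, with $\varepsilon=2^{-n}$ and $s=l-1-\frac1n$. The sequence converges in $C([0,1]:H^s)$ for every $s<l-1$. Its limit $u$ vanishes at $t=0$, and it is nonzero because the Fourier supports are disjoint. By \eqref{step} and monotone convergence, $[u]<\infty$. By dominated convergence, $F(u^n)\to F(u)$ in the sense of distributions. Since $\cL u^n-F(u^n)\to0$, the function $u$ is a weak solution. This proves Theorem \ref{thm1}(b). \qed

\end{document}
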